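\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\def\bP{\mathbb{P}}
\def\bZ{\mathbb{Z}}
\def\fm{\mathfrak{m}}
\def\cS{\mathcal{S}}
\def\cA{\mathcal{A}}
\def\oM{\overline{\mathbf{M}}}
\def\oX{\overline{\mathbf{X}}}
\def\oB{\overline{\mathbf{B}}}
\def\bY{\mathbf{Y}}
\def\sm{\setminus}

\title[Equations for moduli of stable hyperplane arrangements]{Cross-ratio equations for moduli\\ of stable hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schaffler and Tevelev proved that cross-ratios define finite morphisms from Kapranov's and Lafforgue's compact moduli of hyperplane arrangements to products of projective lines. We determine, scheme-theoretically, which collections of cross-ratios come from a stable arrangement. In every rank and for every connected matroid, the moduli space is cut out by cubic five-point relations together with seven-point relations attached to the Fano plane. The number seven is optimal. In contrast, the Gerritzen--Piwek compactification cannot be defined by relations among a bounded number of points.
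\end{abstract}

\maketitle

\section{Introduction}

A stable pointed rational curve is determined by its cross-ratios. By a theorem of Gerritzen, Herrlich, and van der Put \cite{GHP88}, a collection of cross-ratios comes from such a curve exactly when it satisfies certain cubic relations, each involving five points. We ask the same question in higher dimension: which collections of cross-ratios come from a stable hyperplane arrangement?

We work over an algebraically closed field $\Bbbk$. Let $\oM(r,n)$ be the moduli space of stable arrangements of $n$ hyperplanes in $\bP^{r-1}$ constructed by Hacking, Keel, and Tevelev \cite{HKT06}, see also \cite{Ale15}. It is reducible in general, and its main component is Kapranov's Chow quotient $\oX(r,n)$ \cite{Kap93}. It parametrizes broken toric varieties in the Grassmannian whose polytope is the hypersimplex $\Delta(r,n)$. Replacing $\Delta(r,n)$ by a matroid polytope $Q$ of dimension $n-1$ gives a projective scheme $\oM^Q$ (Definition~\ref{def:M}). Let $\mathcal F$ be the set of faces of $Q$ equivalent to $\Delta(2,4)$. Each of them carries a cross-ratio
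\[
[ab;cd]_J=(p_{Jac}\,p_{Jbd}:p_{Jad}\,p_{Jbc}),\qquad |J|=r-2,
\]
where the $p_B$ are the Pl\"ucker coordinates. Together they give a morphism
\begin{equation}\label{eq:cr}
\oM^Q\longrightarrow\prod_{\mathcal F}\bP^1 .
\end{equation}

Lafforgue's variety $\overline{\mathbf\Omega}^Q$ \cite{Laf03} maps to $\oM^Q$. Extending work of Luxton \cite{Lux08}, Schaffler and Tevelev showed that the composite $\overline{\mathbf\Omega}^Q\to\prod_{\mathcal F}\bP^1$ is finite, and birational on the main stratum for framed matroids \cite[Theorem~1.2]{ST22}. This gives a finite birational morphism from $\oX(3,n)$ to the Gerritzen--Piwek variety $\oB_n$ \cite{GP91}, which is the closure of the moduli space $\mathbf B_n$ of $n$ general points of $\bP^2$ in $\prod_{\mathcal F}\bP^1$ \cite[Theorem~1.1]{ST22}. We identify $\oM^Q$ with an explicit subscheme of the target.

\begin{theorem}\label{thm:main}
For every matroid polytope $Q\subseteq\Delta(r,n)$ of dimension $n-1$, the morphism \eqref{eq:cr} is an isomorphism onto the closed subscheme defined by the five-point relations
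\begin{equation}\label{eq:five}
[ab;cd]_J\,[ab;de]_J\,[ab;ec]_J=1,\qquad
[ab;cd]_{Je}\,[ab;de]_{Jc}\,[ab;ec]_{Jd}=1,
\end{equation}
and by the seven-point relations \eqref{eq:seven} and their duals.
\end{theorem}

The relations are spelled out in Definitions~\ref{def:five} and~\ref{def:seven}. The theorem is a local-to-global principle: compatible stable arrangements on all minors with at most seven elements glue to a unique stable arrangement, and the same holds in families. It applies to all components of $\oM(r,n)$, including those that correspond to non-regular subdivisions. On the main component it gives $\oX(3,n)\cong\oB_n$ without normalization. We do not claim that $\overline{\mathbf\Omega}^Q\to\oM^Q$ is an embedding.

One may hope that the five-point relations suffice, as they do for curves. This is false, and we determine the exceptions. Let $\bY^Q\subseteq\prod_{\mathcal F}\bP^1$ be the subscheme defined by \eqref{eq:five} alone. A point of $\bY^Q$ is called \emph{Fano} if on some minor with seven elements it has the degenerate cross-ratios of the Fano plane or of its dual (Definition~\ref{def:fano}).

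\begin{theorem}\label{thm:fano}
If $\operatorname{char}\Bbbk\neq2$, then $\oM^Q$ is an open and closed subscheme of $\bY^Q$, and its complement is the set of Fano points. If $\operatorname{char}\Bbbk=2$, then $\oM^Q$ and $\bY^Q$ have the same points. Fano points exist for $Q=\Delta(3,7)$. In particular, minors with at most six elements do not suffice if $\operatorname{char}\Bbbk\ne2$.
\end{theorem}

Next we ask for a similar description of the main component alone. There is none.

\begin{theorem}\label{thm:unbounded}
For every $k\geq7$ there exist $n$ and a point of $\oM(3,n)\sm\oB_n$ whose restriction to any $k$ indices lies in $\oB_k$.
\end{theorem}

On the open part of $\oM^Q$, where no cross-ratio degenerates, Theorem~\ref{thm:main} is known. It goes back to Gelfand, Rybnikov, and Stone \cite{GRS95} and Baker and Lorscheid \cite{BL20}, who use Tutte's homotopy theorem. Baker, Lorscheid, and Zhang \cite[Theorem~D]{BLZ23} showed that for a connected matroid only minors with at most five elements, the Fano matroid, and its dual are needed. In these works the matroid is given, whereas at a boundary point an entire matroid subdivision has to be produced from the cross-ratios. Cross-ratio identities on a version of the Chow quotient for plane configurations are used in \cite{Rad25}. An embedding of $\oX(r,n)$ into a different space, the inverse limit of GIT quotients, is given in \cite{HHH26}.

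After elementary preparations in \S\ref{sec:matroid}, we show in \S\ref{sec:relations} that the relations hold on $\oM^Q$. The main step is \S\ref{sec:extension}, where we build configurations with prescribed cross-ratios one point at a time. In \S\ref{sec:family} we prove that their polytopes tile $Q$ and that their orbit closures form a flat family. Theorems~\ref{thm:fano} and~\ref{thm:unbounded} are proved in \S\ref{sec:fano} and \S\ref{sec:GP}.

\section{Three results in matroid theory}\label{sec:matroid}

Throughout, $(R,\fm)$ is a finite-dimensional local $\Bbbk$-algebra, and a bar denotes reduction modulo $\fm$. An element of a free $R$-module is \emph{primitive} if its reduction is nonzero.

Let $\Delta=\Delta(r,n)=\{w\in[0,1]^n\mid w([n])=r\}$, where $w(S)=\sum_{i\in S}w_i$. We identify vertices of $\Delta$ with $r$-element subsets of $[n]$. On a face $F$ of $\Delta$, an index $i$ is \emph{contracted} if $w_i=1$, \emph{deleted} if $w_i=0$, and \emph{active} otherwise. We write $F=(J;S)$, where $J$ is the contracted set and $S$ is the active set. The \emph{size} of $F$ is $|S|$, its \emph{rank} is $r-|J|$, and its \emph{corank} is the difference of the two. The \emph{facets at $g\in S$} are $F/g=F\cap\{w_g=1\}$ and $F\sm g=F\cap\{w_g=0\}$. Faces of rank $2$ and size $3$ or $4$ are called \emph{triangles} and \emph{octahedra}.

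A \emph{configuration} $x$ on $F$ is a family of generators $(x_i)_{i\in S}$ of a free $R$-module $V$ of rank $r-|J|$, up to isomorphism and rescaling of the $x_i$. Matroid terminology always refers to $\bar x$, whose matroid polytope is denoted by $P(x)\subseteq F$. If a face $G$ meets $P(x)$, then contraction and deletion give a configuration $x|_G$ in a quotient $V_G$ of $V$. We say that $x$ is \emph{connected on $G$} if $\dim(P(x)\cap G)=\dim G>0$. Equivalently, the matroid of $x|_G$ is connected and has at least two elements. The same terminology applies to $Q$. Gale duality exchanges contraction and deletion, so every statement has a dual.

For a basis $B$ of $x$, let $\Gamma_B(x)$ be the bipartite graph on $S$ in which $i\in B$ is joined to $j\notin B$ if the $i$-th coordinate of $\bar x_j$ is nonzero. We use the following standard facts \cite[Chapter~4]{Oxl11}.
\begin{itemize}
\item[(M1)] If $x\sm g$ is connected, then so is $x$, unless $g$ is a loop.
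\item[(M2)] If $x$ is connected and $|S|\geq3$, then for every $g$ one of $x/g$, $x\sm g$ is connected (Tutte).
\item[(M3)] $x$ is connected on the face through $B$ with active set $U$ if and only if $U$ induces a connected subgraph of $\Gamma_B(x)$.
\end{itemize}
For connected $x$ they have the following consequences.
\begin{itemize}
\item[(M4)] A connected subgraph can be grown one vertex at a time. So if $U\subsetneq S$ induces a connected subgraph, then for some $g\notin U$ the configuration is connected on the facet at $g$ containing $B$.
\item[(M5)] If the rank and corank are at least $2$, then every index lies on a path with four vertices in $\Gamma_B(x)$. So it is active in an octahedron through $B$ on which $x$ is connected.
\item[(M6)] Let $\Gamma_B(x)$ be a path with at least three vertices. At an end vertex, $x$ is connected on the facet containing $B$. At an inner vertex, it is connected on the other facet.
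\end{itemize}

The first result says that points of $\bP(V)$ are separated by projections to triangles.

\begin{lemma}\label{lem:triangle}
Let $x$ be connected of rank at least $2$, and let $f\in S$. Let $v,v'\in V$ be primitive with $Rv\neq Rv'$. Then $x$ is connected on a triangle $T$, with $f$ active, such that the images of $v,v'$ in $V_T$ are primitive and span different submodules.
\end{lemma}

\begin{proof}
Suppose first that $\bar v,\bar v'$ span a plane $\Pi$. We argue by induction on $|S|$, the case $|S|=3$ being trivial. If $x\sm g$ is connected for some $g\neq f$, we delete $g$. Otherwise $x/g$ is connected for all $g\neq f$, so $x$ has no parallel elements. The rank is then at least $3$, as the deletions of $U_{2,m}$ are connected for $m\geq4$. There are no coloops, so at least two of the $\bar x_g$ lie outside $\Pi$. We contract one of them different from $f$.

Now let $\bar v,\bar v'$ be proportional. Consider the triangles $T$ on which $x$ is connected, $f$ is active, and $v$ stays primitive. Each gives a linear form $v''\mapsto v\wedge v''\in\bigwedge^2V_T$ on $V/Rv$. By the first case these forms have no common nonzero zero modulo $\fm$. So they generate $(V/Rv)^\vee$, and one of them is nonzero on $v'$.
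\end{proof}

The second result will control walls between polytopes. Let $A,C$ be connected configurations over $\Bbbk$, spanning $V_A,V_C$, with spaces of linear relations $N_A,N_C$. Contracting an element of $A$ replaces $V_A$ by a quotient and preserves $N_A$. Deleting one replaces $N_A$ by a hyperplane and preserves $V_A$. Hence
\[
H(A,C)=\Hom(N_C,V_A)\oplus\Hom(N_A,V_C)
\]
maps to $H(A_0,C_0)$ for connected minors $A_0$ of $A$ and $C_0$ of $C$.

\begin{lemma}\label{lem:splitter}
Let $(X,Y),(\xi,\eta)\in H(A,C)$ be linearly independent, with $X\neq0$ and $Y\neq0$. Then there are connected minors $A_0,C_0$ with two elements each such that the images in $H(A_0,C_0)$ have the same properties.
\end{lemma}

\begin{proof}
By induction and symmetry, it suffices to remove one element from $A$ when $|A|\geq3$. Call a contraction or deletion admissible if it keeps $A$ connected. Elements with admissible contractions are pairwise non-parallel, so a nonzero map $N_C\to V_A$ is killed by at most one admissible contraction. Dually, a nonzero map $N_A\to V_C$ is killed by at most one admissible deletion.

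Let $\Pi$ be the span of the two given vectors. We must avoid killing $X$, $Y$, or a nonzero intersection of $\Pi$ with a summand of $H(A,C)$. These two intersections are at most one-dimensional, and if both are nonzero, then they are spanned by $X$ and $Y$. So at most three admissible operations are forbidden, and at most two of each kind. If $|A|\geq4$, there are at least four admissible operations by (M2). If $|A|=3$, there are three of the same kind.
\end{proof}

The hyperplanes $w(S)=j$, for $S\subseteq[n]$ and $j\in\bZ$, cut $\Delta$ into \emph{chambers}. A matroid polytope of dimension $n-1$ is a union of closed chambers. Each of its facets not contained in $\partial\Delta$ lies in a slice $\Delta\cap\{w(S)=j\}=\Delta(j,S)\times\Delta(r-j,S^c)$, and is the product of the polytopes of two connected matroids, on $S$ and on $S^c$.

\begin{lemma}\label{lem:boundary}
Let $\phi$ be an integer combination of indicator functions of matroid polytopes of dimension $n-1$, viewed as a function on chambers. If $\phi$ vanishes on all chambers with a facet in $\partial\Delta$, then $\phi=0$.
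\end{lemma}

\begin{proof}
We use induction on $n$. A simplex has only one chamber, so let $2\leq r\leq n-2$. It suffices to show that the jump $\psi$ of $\phi$ across each interior slice $\Delta(j,S)\times\Delta(r-j,S^c)$ vanishes. We do this by induction on $|S|\geq2$.

Let $G$ be a facet of $\Delta(j,S)$, given by $w_e=\epsilon\in\{0,1\}$, and take a general point of $G\times\Delta(r-j,S^c)$. The hyperplanes through it are
\[
w_e=\epsilon,\qquad w(S)=j,\qquad w(S\sm e)=j-\epsilon.
\]
If $|S|=2$, the first and the third bound $\Delta$. So two chambers meet at this point, and both have a facet in $\partial\Delta$. If $|S|\geq3$, three chambers meet there. The outer two have a facet in $\partial\Delta$, and $\phi$ does not jump across the third hyperplane by induction. In both cases $\psi=0$ near the point.

For general $z\in\Delta(r-j,S^c)$, the function $\psi(\cdot,z)$ therefore satisfies the hypotheses of the lemma on $\Delta(j,S)$. So it is zero.
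\end{proof}

\section{Cross-ratios on $\oM^Q$ and their relations}\label{sec:relations}

Let $\cS$ be the homogeneous coordinate ring of the Grassmannian $G(r,n)$. It is graded by the lattice $\Lambda$ generated by the vertices of $\Delta$. By White's theorem \cite{Whi77}, for every matroid polytope $P\subseteq\Delta$ the semigroup $\Cone(P)\cap\Lambda$ is generated by the vertices of $P$.

\begin{definition}[\cite{HS04,HKT06}]\label{def:M}
The scheme $\oM^Q$ is the multigraded Hilbert scheme of homogeneous ideals of $\cS$ with Hilbert function $1$ on $\Cone(Q)\cap\Lambda$ and $0$ elsewhere. Thus its $R$-points are the homogeneous ideals $I\subseteq\cS_R=\cS\otimes R$ for which $(\cS_R/I)_\mu$ is free of this rank for all $\mu$. We set $\oM(r,n)=\oM^{\Delta}$.
\end{definition}

If $Q$ is connected on a face $F$, then keeping only the degrees in $\Cone(F)$ defines a face map $\oM^Q\to\oM^{Q\cap F}$. Let $O=(J;abcd)$ be an octahedron on which $Q$ is connected. The products $p_{Jac}p_{Jbd}$ and $p_{Jad}p_{Jbc}$ form a basis of their graded piece of $\cS$. So there is a unique point $[ab;cd]_J=(\alpha_0:\alpha_1)\in\bP^1(R)$ with
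\begin{equation}\label{eq:quadric}
\alpha_1\,p_{Jac}\,p_{Jbd}-\alpha_0\,p_{Jad}\,p_{Jbc}\in I.
\end{equation}
Reordering $a,b,c,d$ changes the coordinate on this $\bP^1$ in the usual way. The octahedra $O\subseteq Q$ give the morphism \eqref{eq:cr}. In the remaining case $Q\cap O$ is a pyramid. If it lacks the vertex $Jab$, then $p_{Jab}\in I$ and $[ab;cd]_J=1$. We regard the cross-ratios of these pyramids as constant functions on $\prod_{\mathcal F}\bP^1$.

\begin{definition}\label{def:five}
We impose a relation \eqref{eq:five} whenever $Q$ is connected on its three octahedra. If its factors are $(\alpha_0:\alpha_1)$, $(\beta_0:\beta_1)$, $(\gamma_0:\gamma_1)$, it stands for $\alpha_0\beta_0\gamma_0=\alpha_1\beta_1\gamma_1$. These \emph{five-point relations} define $\bY^Q\subseteq\prod_{\mathcal F}\bP^1$. Gale duality exchanges the two types.
\end{definition}

\begin{definition}\label{def:seven}
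Let $F$ be a face of rank $3$ whose active indices are labeled $1,\dots,7$. Suppose $Q\cap F$ contains the polytope of the Fano matroid $F_7$ with lines
\begin{equation}\label{eq:lines}
145,\quad235,\quad136,\quad246,\quad127,\quad347,\quad567.
\end{equation}
We omit the contracted indices of $F$ from the notation. Let $q_1,\dots,q_4\in\bP^2$ be the standard frame and let $j\in\{5,6,7\}$. For $\{i,a,b,c\}=\{1,2,3,4\}$, the value of $[ja;bc]_i$ specifies a line through $q_i$, on which a point with this cross-ratio has to lie. The second relation in \eqref{eq:five} says that the equations of any three of these four lines have zero determinant. The four lines never all coincide, so they meet in a unique point $q_j$. This gives morphisms $q_j\colon\bY^Q\to\bP^2$. With $[12;67]_5=(\delta_0:\delta_1)$, the \emph{seven-point relation} is
\begin{equation}\label{eq:seven}
\delta_1\,|q_5q_1q_6|\,|q_5q_2q_7|=\delta_0\,|q_5q_1q_7|\,|q_5q_2q_6|,
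\end{equation}
where $|\cdot|$ is the determinant. We impose it for all such labeled faces, together with the Gale dual relations on faces of rank $4$ and size $7$.
\end{definition}

For example, if $Q$ is the polytope of $F_7$, then $\bY^Q$ is a point and \eqref{eq:seven} reads $2=0$.

\begin{lemma}\label{lem:cover}
Let $I\in\oM^Q(R)$. There are connected configurations $x$ over $R$ on which $I$ vanishes and whose polytopes have union $Q$. For such an $x$ and $\mu\in\Cone(P(x))\cap\Lambda$, the module $I_\mu$ is the kernel of evaluation at $x$.
\end{lemma}

\begin{proof}
Put $\cA=\cS_R/I$, and let $\mu\in\Lambda$ lie over the interior of a chamber of $Q$. The algebra $\bigoplus_d\bar\cA_{d\mu}$ is infinite-dimensional and generated by finitely many monomials. One of them is not nilpotent, so it is nonzero at a point of $\Spec\bar\cA$. The matroid polytope $P$ of this point lies in $Q$ and contains the chamber.

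Let $\pi=\prod_{B\in P}p_B$. Each power of $\pi$ generates its graded piece of $\cA$, so the degree zero part of $\cA[1/\pi]$ is $R$. This ring has units of every degree in $\Lambda$, so it is isomorphic to $R[\Lambda]$. Any of its $R$-points gives a configuration $x$ with $P(x)=P$.

For the last claim, evaluation $\cA_\mu\to R$ is surjective by White's theorem, hence bijective.
\end{proof}

\begin{proposition}\label{prop:necessary}
The five-point and seven-point relations hold on $\oM^Q$.
\end{proposition}

\begin{proof}
By face maps and duality, we may assume that $\Delta=\Delta(2,5)$ or $\Delta(3,7)$. Let $I\in\oM^Q(R)$.

In the first case, if $ab\notin Q$, then all three factors equal $1$. Otherwise consider
\[
m_c=p_{bc}p_{ad}p_{ae},\qquad m_d=p_{bd}p_{ac}p_{ae},\qquad m_e=p_{be}p_{ac}p_{ad}.
\]
By the Pl\"ucker relations they span their graded piece $\cS_\mu$. In the matroid of $Q$, each of $a,b$ is parallel to at most one of $c,d,e$. So one of these monomials involves only vertices of $Q$, and $(\cS_R/I)_\mu\cong R$. By \eqref{eq:quadric}, in this module
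\[
\alpha_1m_d=\alpha_0m_c,\qquad\beta_1m_e=\beta_0m_d,\qquad\gamma_1m_c=\gamma_0m_e.
\]
Hence $\alpha_0\beta_0\gamma_0-\alpha_1\beta_1\gamma_1$ annihilates it, and is zero.

In the second case, Lemma~\ref{lem:cover} gives a configuration $x$ whose polytope contains the barycenter of the face with vertices $123,124,134,234$. So we may take $x_i=q_i$ for $i\leq4$. All the quadrics \eqref{eq:quadric} vanish at $x$. This gives first $x_j=q_j$ for $j=5,6,7$, and then \eqref{eq:seven}.
\end{proof}

\section{Configurations with prescribed cross-ratios}\label{sec:extension}

In this section and the next we fix $u\in\bY^Q(R)$ satisfying the seven-point relations. It assigns a cross-ratio $u_O$ to each octahedron $O$ on which $Q$ is connected. A configuration also has a cross-ratio on each octahedron on which it is connected.

\begin{definition}
Let $x$ be connected on an octahedron $O$. We call $O$ \emph{good} for $x$ if $P(x)\cap O\subseteq Q$ and the cross-ratio of $x$ on $O$ is $u_O$. Otherwise $O$ is \emph{bad}. A \emph{cell} on a face $F$ is a connected configuration $x$ on $F$ with $P(x)\subseteq Q$ and no bad octahedra.
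\end{definition}

Connected minors of cells are cells. If the rank and corank of $F$ are at least $2$, then the condition $P(x)\subseteq Q$ follows from the other one by (M5). The goal of this section is the following result.

\begin{theorem}\label{thm:extension}
Let $Q$ be connected on a face $F$. Then every cell on a facet of $F$ is the restriction of a unique cell on $F$.
\end{theorem}

By duality it suffices to treat facets $F\sm e$. Extending a cell $y$ on $F\sm e$ amounts to choosing a primitive vector $x_e$ up to scale. For a triangle $T\subseteq F\sm e$, let $T+e$ be the octahedron obtained by making $e$ active. If $y$ is connected on $T$, then the extension is connected on $T+e$ exactly when $x_e$ is primitive in $V_T$, and its cross-ratio is then the position of $x_e$ in $\bP(V_T)$. So uniqueness follows from Lemma~\ref{lem:triangle}; in rank $1$ it is trivial.

We prove existence by induction on the size of $F$. Thus we may take $F=\Delta$ and assume the theorem for all proper faces.

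\begin{lemma}\label{lem:proper}
Let $x$ be a connected configuration on a proper face $F$, and let $e\neq f$ be active in $F$.
\begin{itemize}
\item[(a)] Suppose $x\sm e$ is a cell of rank at least $2$, but $x$ is not a cell. Then $x\sm e$ is connected on a triangle $T$, with $f$ active, such that $T+e$ is bad.
\item[(b)] If $x$ has a bad octahedron, then it has one in which $f$ is active.
\item[(c)] If $x\sm e$ and $x\sm f$ are cells and $x\sm e\sm f$ is connected, then $x$ is a cell.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:triangle}, there are triangles $T$ with $f$ active such that $x$ is connected on both $T$ and $T+e$. Suppose all these $T+e$ are good. Then $Q\cap F$ has a vertex containing $e$, so $Q$ is connected on $F$. Thus $x\sm e$ extends to a cell, which equals $x$ by Lemma~\ref{lem:triangle}.

(b) Suppose $f$ is active in no bad octahedron. By (M5) and (M4), $x$ is connected on a chain of faces $F_0\subset F_1\subset\dots\subset F$, each a facet of the next, where $F_0$ is an octahedron with $f$ active. By (a) and its dual, each $x|_{F_i}$ in turn is a cell.

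(c) As in (a), $Q$ is connected on $F$, so $x\sm e$ extends to a cell $x'$. Both $x'\sm f$ and $x\sm f$ are cells extending $x\sm e\sm f$. By uniqueness $x'=x$.
\end{proof}

The main point is to prove (c) for $F=\Delta$. Gluing representations of two deletions is a familiar device in excluded minor theorems, see for instance \cite{GGK00}.

\begin{proposition}\label{prop:glue}
Let $x$ be a configuration on $\Delta$ such that $y=x\sm e$ and $x\sm f$ are cells and $z=x\sm e\sm f$ is connected. Then $x$ is a cell.
\end{proposition}

\begin{proof}
If $r=1$, then $Q=\Delta$ and there is nothing to prove. Let $r\geq2$. Since $z$ is connected, $n\geq r+3$.

\smallskip
\emph{Step 0: the case $n=5$.} Here $r=2$, and $z$ consists of three distinct points $a,b,c$. Every basis of $x$ other than $ef$ lies in $Q$. Suppose $ef\notin Q$. If $e$ is parallel to one of $a,b,c$ in the matroid of $Q$, then so is $f$, and the same holds in $\bar x$. If not, then $u$ has $[ab;ef]=1$, and \eqref{eq:five} gives $[ab;ce]=[ab;cf]$. In both cases $ef$ is not a basis of $x$. So $P(x)\subseteq Q$.

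Now let $x$ be connected on the octahedron $abef$. Then its cross-ratios $[ab;ce]$ and $[ab;cf]$ are not both $0$ and not both $\infty$ modulo $\fm$. So the relation $[ab;ce][ab;ef][ab;fc]=1$ determines $[ab;ef]$. It holds for both $x$ and $u$, so this octahedron is good. The same argument applies to $acef$ and $bcef$.

\smallskip
From now on $n\geq6$, and we assume that a bad octahedron exists.

\smallskip
\emph{Step 1: $y$ is connected on a triangle $T$ such that $T+e$ is bad.} Suppose not. Then
\begin{equation}\label{eq:star}
\text{a facet $\Phi$ at $g\neq e$ with $y|_\Phi$ connected contains no bad octahedron.}
\end{equation}
Indeed, if $e$ is a loop of $x|_\Phi$, then every octahedron of $\Phi$ on which $x$ is connected lies in $\Delta\sm e$. Otherwise Lemma~\ref{lem:proper}(a) applies.

Let $O$ be bad. Then $e$ is not deleted in $O$. Suppose it is contracted. Choose a basis $B\in O$ of $x$ and a shortest path in $\Gamma_B(x)$ from $e$ to the active set of $O$. Making the path active gives a face $F\supset O$ on which $x$ is connected. If $F=\Delta$, then $e$ has a single neighbor, because $n\geq6$. This neighbor is then a coloop of $y$, which is impossible. So $F$ is proper, and by Lemma~\ref{lem:proper}(b) we may assume that $e$ is active in $O$.

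By our assumption $y$ is not connected on $O\sm e$. Hence $O=(J;aa'be)$ with $a,a'$ parallel in $x|_O$. Put $B=Jab$. Take a shortest path in $\Gamma_B(y)$ from $b$ to the edge $aa'$. By (M4) and \eqref{eq:star}, the path and the edge cover all vertices. So $\Gamma_B(y)$ is itself a path
\[
b,\ h_1,\ \dots,\ h_k,\ a_1,\ a_2,\qquad\{a_1,a_2\}=\{a,a'\},\quad k=n-4\geq2.
\]
Let $h=h_k$, and let $F$ be the face of size $5$ obtained from $O$ by making $h$ active. We show that $x|_F$ is a cell, which is a contradiction.

If $h\notin B$, then $a_1=a$, and $h$ is parallel to $a$ in $x|_F$. So $x|_F\sm a\sm a'$ is connected. By (M6), $y\sm a$ and $y\sm a'$ are connected. Hence $x|_F\sm a$ and $x|_F\sm a'$ are cells by \eqref{eq:star}, and Lemma~\ref{lem:proper}(c) applies.

If $h\in B$, then $a_1=a'$. By (M6), $y/a$, $y/a'$, and $y/b$ are connected. In the plane configuration $\bar x|_F$, the points $a,a',h$ are distinct and collinear, $b$ is off their line, and $e\neq b$. So $e$ misses the line $ba^*$ for some $a^*\in\{a,a'\}$. Then $x|_F/b/a^*$ is connected, and $x|_F/b$ and $x|_F/a^*$ are cells by \eqref{eq:star}. The dual of Lemma~\ref{lem:proper}(c) applies.

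\smallskip
\emph{Step 2: we may assume that $f$ is active in $T$.} It is not deleted, since $x\sm f$ is a cell. Suppose it is contracted. Choose a basis $B\in T$ and a shortest path in $\Gamma_B(y)$ from $f$ to the active set of $T$. Together they do not cover $\Gamma_B(y)$, since otherwise $f$ has a single neighbor, which is a coloop of $z$. So making the path active in $T+e$ gives a proper face, to which we apply Lemma~\ref{lem:proper}(a).

\smallskip
\emph{Step 3: $(r,n)=(3,7)$.} We now have a bad octahedron $O=T+e=(J;abfe)$. Arguing as for \eqref{eq:star}, but with Lemma~\ref{lem:proper}(c), we find that
\begin{equation}\label{eq:starstar}
\text{a facet $\Phi$ at $g\neq e,f$ with $z|_\Phi$ connected contains no bad octahedron.}
\end{equation}
Put $B=Jab$. By (M4), a shortest path from $a$ to $b$ in $\Gamma_B(z)$ covers all vertices. So $\Gamma_B(z)$ is a path
\[
a=g_0,\ c_1,\ g_1,\ \dots,\ c_k,\ g_k=b,\qquad B=\{g_0,\dots,g_k\},\quad n=2k+3,\quad k\geq2.
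\]
By (M6) and \eqref{eq:starstar}, there are no bad octahedra in $\Delta/a$, $\Delta/b$, $\Delta/c_i$, or $\Delta\sm g_1$.

Suppose $k\geq3$. By (M6) for the path $g_0,c_1,\dots,g_{k-1}$, its vertices other than $g_1$ form a connected configuration. It spans a hyperplane not containing $\bar x_b$. The vector $\bar x_f$ has nonzero $a$-th and $b$-th coordinates, so it is outside this hyperplane and not parallel to $\bar x_b$. Hence $y\sm c_k\sm g_1$ is connected. By Lemma~\ref{lem:proper}(c) for the pair $e,g_1$, the configuration $x\sm c_k$ is a cell. This is impossible, as $O\subset\Delta\sm c_k$. So $k=2$.

\smallskip
\emph{Step 4: $\bar x$ is a frame with its three diagonal points.} Relabel so that
\[
\{a,c_1\}=\{1,4\},\quad\{b,c_2\}=\{2,3\},\quad g_1=5,\quad e=6,\quad f=7.
\]
In this step all incidences refer to $\bar x$. The triples $145$ and $235$ are collinear, $7$ is on neither line, and $6\neq5$. There are no bad octahedra in $\Delta\sm5$ or in $\Delta/i$ for $i\leq4$, but $x/5$ is not a cell.

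Every octahedron $(5;ij67)$ with $i\in\{1,4\}$ and $j\in\{2,3\}$ is bad. Indeed, if one were good, then $Q$ would be connected on $\Delta/5$, and the cell extending $y/5$ would be $x/5$.

If $1,4,2,7$ were a frame, then $x\sm3$ would be a cell by Lemma~\ref{lem:proper}(c) for the pair $5,6$. So $7$ lies on the line $12$ or $42$. Likewise it lies on $13$ or $43$. After exchanging $1$ and $4$ if necessary, $7=12\cap34$.

Let $F=\Delta\sm1\sm3$. If $6$ were off the line $24$, then $x|_F/2/4$ would be connected, and $x|_F$ would be a cell by the dual of Lemma~\ref{lem:proper}(c). But $F$ contains $(5;4267)$. So $6$ lies on $24$, and likewise on $13$. Thus the first six triples in \eqref{eq:lines} are collinear.

\smallskip
\emph{Step 5: the seven-point relation.} Every basis of $F_7$ is a basis of $x$ containing some $i\leq4$, and $x/i$ is a cell. So $Q$ contains the polytope of $F_7$, and \eqref{eq:seven} is imposed. Since $x/1,\dots,x/4$ are cells, we have $x_j=q_j$ for all $j$ once $x_1,\dots,x_4$ is the standard frame. So \eqref{eq:seven} says that $x$ has cross-ratio $u_O$ on $O=(5;1267)$.

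The only vertex of $O$ that may be missing from $Q$ is $567$. In that case $u_O$ forces $p_{512}p_{567}=0$, so $p_{567}=0$ at $x$. Hence $O$ is good, contradicting Step 4.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $y$ be a cell on $\Delta\sm e$, and put $m=n-1$. The case $r=1$ is trivial, and for $(r,n)=(2,4)$ the point $x_e$ is prescribed by $u$. So let $r\geq2$ and $m\geq4$.

Suppose $y\sm f$ is connected for some $f$. Then $Q$ is connected on $\Delta\sm f$ by (M1), so $y\sm f$ extends to a cell on $\Delta\sm f$. Adding the same vector $x_e$ to $y$ gives a cell by Proposition~\ref{prop:glue}.

Now suppose that no deletion of $y$ is connected. Then all contractions are connected, and $y$ has no parallel elements. Call $\{g,h\}$ a \emph{link} if $y/g/h$ is connected. If $m=4$, then $y$ is a plane frame and all six pairs are links. In general, let $\{g,h\}$ not be a link. Then $y\sm h/g$ is connected by (M2), while $y\sm h$ is not. So $g$ is a coloop of $y\sm h$, that is, $g$ and $h$ are in series. No third element is in series with them, as it would be a coloop of $y\sm h/g$. So the pairs that are not links are disjoint, and there are at least $m(m-2)/2$ links. For every $m\geq4$ there are thus more than $m$ links.

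Unless $e$ is parallel to $g$ in the matroid of $Q$, the cell $y/g$ extends to $\Delta/g$. The new point of $\bP(V/Ry_g)$ corresponds to a direct summand $\Pi_g\subset V$ of rank $2$ containing $y_g$. We claim that there is a link $\{g,h\}$ such that $\Pi_g,\Pi_h$ are defined and
\begin{equation}\label{eq:link}
\bar y_h\notin\bar\Pi_g,\qquad\bar y_g\notin\bar\Pi_h.
\end{equation}
If $e$ is parallel to some $g_0$ in the matroid of $Q$, then $g_0$ is unique, and $\bar\Pi_g=\langle\bar y_g,\bar y_{g_0}\rangle$ for $g\neq g_0$. Any link avoiding $g_0$ works, since $y/g/h$ has no loops. Otherwise all $\Pi_g$ are defined. For each $g$, at most one link $\{g,h\}$ has $\bar y_h\in\bar\Pi_g$, again because $y/g/h$ has no loops. So at most $m$ links violate \eqref{eq:link}, and the claim follows.

By \eqref{eq:link}, the cells on $\Delta/g$ and $\Delta/h$ are both connected on $\Delta/g/h$. By uniqueness they agree there, so $\Pi_g+Ry_h=\Pi_h+Ry_g$. Hence there is a vector $x_e$ with $\Pi_g=Ry_g+Rx_e$ and $\Pi_h=Ry_h+Rx_e$. Adding it to $y$ gives a cell by the dual of Proposition~\ref{prop:glue}.
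\end{proof}

\section{The flat family}\label{sec:family}

\begin{proposition}\label{prop:tile}
Let $Q$ be connected on $F$. There are finitely many cells on $F$, and each chamber of $Q\cap F$ lies in the polytope of exactly one of them.
\end{proposition}

\begin{proof}
This is clear if $F$ is a simplex. In general we use induction on the size. Every cell is connected on some facet by (M2), so finiteness follows from Theorem~\ref{thm:extension}.

Let $\phi=\sum_x\mathbf 1_{P(x)}-\mathbf 1_{Q\cap F}$, with the sum over all cells on $F$. Consider a chamber with a facet inside a facet $G$ of $F$. Only polytopes that are connected on $G$ contribute to the value of $\phi$ there. If $Q$ is not connected on $G$, there are none. If it is, then the cells connected on $G$ correspond bijectively to the cells on $G$ by Theorem~\ref{thm:extension}, and the value is zero by induction. So $\phi=0$ by Lemma~\ref{lem:boundary}.
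\end{proof}

Next we compare neighboring cells. Let $x$ be a cell on $\Delta$. Take a facet of $P(x)$ not contained in $\partial\Delta$, given by an inequality $w(S)\leq j$. If $\mu\in\Lambda$ and $\mu([n])=dr$, we call $\mu(S)-dj$ the \emph{level} of $\mu$ and of the elements of $(\cS_R)_\mu$.

\begin{proposition}\label{prop:wall}
Let $w$ be a general point of this facet.
\begin{enumerate}
\item If $w$ lies in the polytope of a second cell $x'$, then there are $t\in\fm$ and representatives of $x,x'$ such that $s(x)=t^\ell s(x')$ for every homogeneous $s\in\cS_R$ of level $\ell\geq0$.
\item If $w\in\partial Q$, then $s(x)=0$ for every homogeneous $s\in\cS_R$ of positive level.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Edmonds' matroid intersection theorem \cite{Edm70}, two matroid polytopes that meet have a common vertex. So the facets of $P(x)$ and $P(x')$ through $w$ share a vertex $B$. Write the remaining vectors in the basis $B$, listing the rows and columns indexed by $S$ first:
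\[
x=\begin{pmatrix}A&X\\Y_1&C\end{pmatrix},\qquad
x'=\begin{pmatrix}A'&X_1\\Y&C'\end{pmatrix}.
\]
Here $\bar Y_1=0$ and $\bar X_1=0$, while $\bar X\neq0$ and $\bar Y\neq0$ by connectedness. The blocks $A,A'$ represent cells on the face $(B\sm S;S)$, and both polytopes contain the projection of $w$. By Proposition~\ref{prop:tile} these cells coincide. So after rescaling $A'=A$, and likewise $C'=C$.

A Pl\"ucker coordinate of level $\ell$ is a polynomial in the entries of such a matrix. Each of its monomials has $\ell$ more factors from the lower left block than from the upper right block. It therefore suffices to find $t$ with $Y_1=tY$ and $X_1=tX$.

Choose $t\in\fm$ so that $Y_1-tY$ vanishes at the position of some invertible entry of $Y$. Suppose the entries of $Y_1-tY$ and $X_1-tX$ generate a nonzero ideal. After dividing $R$ by a subideal of codimension one, we have
\[
X_1=tX+\epsilon\xi,\qquad Y_1=tY+\epsilon\eta,\qquad 0\neq\epsilon\in\fm,\quad\fm\epsilon=0,
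\]
for matrices $\xi,\eta$ over $\Bbbk$, not both zero. By the choice of $t$, the elements $(\bar X,\bar Y)$ and $(\xi,\eta)$ of $H(\bar A,\bar C)$ are linearly independent.

Lemma~\ref{lem:splitter} gives minors $A_0$ on $\{a,b\}$ and $C_0$ on $\{c,d\}$. Let $J$ be the set of all indices contracted on the way, and let $O=(J;abcd)$. The four coordinates of level $0$ on $O$ are invertible at $x$ and $x'$, and their values agree modulo $\epsilon$. The other two coordinates $p_+=p_{Jab}$ and $p_-=p_{Jcd}$ have levels $1$ and $-1$.

Modulo $\fm$, the part of $p_-$ not involving the lower left block is a linear form $\alpha$ in the upper right block. It vanishes exactly when the induced map $N_{C_0}\to V_{A_0}$ does. Similarly $p_+$ gives a linear form $\beta$ in the lower left block. By the conclusion of Lemma~\ref{lem:splitter},
\[
\alpha(\bar X)\neq0,\qquad\beta(\bar Y)\neq0,\qquad\alpha(\bar X)\beta(\eta)\neq\alpha(\xi)\beta(\bar Y).
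\]
In particular, $x$ and $x'$ are connected on $O$. Expanding to first order in $\epsilon$ gives
\[
p_+(x)=t\,p_+(x')+\epsilon\beta(\eta),\qquad p_-(x')=t\,p_-(x)+\epsilon\alpha(\xi).
\]
Hence
\[
(p_+p_-)(x)-(p_+p_-)(x')=\epsilon\bigl(\alpha(\bar X)\beta(\eta)-\alpha(\xi)\beta(\bar Y)\bigr)\neq0.
\]
Both products lie in $\fm$, so $p_+p_-/(p_{Jac}p_{Jbd})$ also takes different values at $x$ and $x'$. This is impossible, since both have cross-ratio $u_O$.

(2) Now $Q\subseteq\{w(S)\leq j\}$. Write $x$ as above, for a vertex $B$ of the facet. It suffices to show that $Y_1=0$. If not, pass to a quotient of $R$ in which $Y_1=\epsilon\eta\neq0$ and $\fm\epsilon=0$. Apply Lemma~\ref{lem:splitter} to $(\bar X,\eta)$ and $(0,\eta)$. It gives an octahedron $O$ on which $x$ is connected and $(p_+p_-)(x)=\epsilon\,\alpha(\bar X)\beta(\eta)\neq0$. But the vertex of $O$ of level $1$ is not in $Q$, so $u_O$ forces $p_+p_-=0$.
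\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:necessary}, the morphism \eqref{eq:cr} factors through the subscheme defined by the relations. It suffices to show that it is bijective onto this subscheme on $R$-points for all $R$. It is then \'etale and bijective, hence an isomorphism.

If $I\in\oM^Q(R)$ maps to $u$, then the configurations of Lemma~\ref{lem:cover} are cells by \eqref{eq:quadric}. By Proposition~\ref{prop:tile} they are all the cells, and by Lemma~\ref{lem:cover} they determine $I$. This proves injectivity.

For surjectivity, let $I\subseteq\cS_R$ be the ideal spanned by the homogeneous elements vanishing on all cells. Fix a nonzero $\mu\in\Cone(\Delta)\cap\Lambda$, lying over $\mu_0\in\Delta$, and let $s\in(\cS_R)_\mu$. Let $x$ be any cell and $w$ a general point of $P(x)$.

Suppose $\mu_0\in P(x_0)$ for a cell $x_0$. Join $w$ by a segment to a general point of $P(x_0)$ very close to $\mu_0$. Each time the segment leaves the polytope of a cell, $\mu$ has nonnegative level for the facet being crossed. By Proposition~\ref{prop:wall}(1), $s(x)$ is a multiple of $s(x_0)$. So $I_\mu$ is the kernel of evaluation at $x_0$, and $(\cS_R/I)_\mu\cong R$ by White's theorem.

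Suppose $\mu_0\notin Q$. Follow the segment from $w$ to $\mu_0$ until it leaves $Q$. Now $\mu$ has positive level at every crossing, and Proposition~\ref{prop:wall} gives $s(x)=0$. So $(\cS_R/I)_\mu=0$.

Thus $I\in\oM^Q(R)$. For every octahedron $O\subseteq Q$, some cell is connected on $O$, because the polytopes of the cells cover $O$. The quadric \eqref{eq:quadric} vanishes on this cell, so the cross-ratio of $I$ on $O$ is $u_O$.
\end{proof}

\section{Study of the Fano points}\label{sec:fano}

\begin{definition}\label{def:fano}
A point of $\bY^Q(\Bbbk)$ is \emph{Fano} if on some labeled face as in Definition~\ref{def:seven} it satisfies $[ab;cd]_i=1$ whenever $iab$ is a line of $F_7$ and $icd$ is not, or if the dual condition holds on a face of rank $4$ and size $7$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:fano}]
At a Fano point, $q_5,q_6,q_7$ are the diagonal points of the frame and $[12;67]_5=1$. So \eqref{eq:seven} says that $|q_5q_6q_7|=0$, which fails unless $\operatorname{char}\Bbbk=2$.

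By Theorem~\ref{thm:main} and duality, the remaining comparisons of $\oM^Q$ with $\bY^Q$ reduce to $(r,n)=(3,7)$. Let $u\in\bY^Q(R)$. The seven-point relations were used only in Step 5 of Proposition~\ref{prop:glue}. So $u\in\oM^Q(R)$ unless there is a configuration $x$ as in Step 4. For such an $x$, the polytope $Q$ contains that of $F_7$, and $x\sm5$, $x\sm6$, $x\sm7$, $x/1,\dots,x/4$ are cells, but $x/5$ is not.

First let $R=\Bbbk$, and suppose $x$ exists. For $i\neq6$, the cell on $\Delta/i$ extending $x\sm6/i$ specifies a line $H_i$ through $x_i$. We know that $H_2=H_4$ is the line $24$ and $H_1=H_3$ is the line $13$. Extending the frame $2,4,5,7$ by the index $6$ gives a point on $H_2\cap H_4\cap H_5\cap H_7$. Similarly, the frame $1,3,5,7$ gives a point on $H_1\cap H_3\cap H_5\cap H_7$.

If $H_5\neq H_7$, then these two points coincide, and so equal $x_6$. Then $x_6\in H_5$, so $x/5$ is a cell, a contradiction. Hence $H_5=H_7$ is the line $57$. In characteristic $2$ this line contains $x_6$, and we get the same contradiction. In other characteristics, we have found cells with matroids $F_7/5$ and $F_7/7$. By the symmetry $(14)(67)$ there is also one with matroid $F_7/6$. For $i\leq4$, the cell $x/i$ has matroid $F_7/i$. So $u$ is Fano.

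Now let $\operatorname{char}\Bbbk\neq2$, let $R$ be arbitrary, and assume $\bar u\in\oM^Q(\Bbbk)$. Suppose $x$ exists. By Proposition~\ref{prop:glue}, $\bar x$ is a cell for $\bar u$. The configuration $x\sm1\sm5$ is connected. Extend it to a cell on $\Delta\sm1$, and let $x'$ be obtained from $x$ by using this new position of $x_5$. By uniqueness $\bar x'=\bar x$.

We run the proof of Proposition~\ref{prop:glue} for $x'$ with $\{e,f\}=\{1,5\}$. The conclusion of Step 4 is impossible: in characteristic different from $2$ a diagonal point lies on only two three-point lines, whereas $\bar x_1$ lies on three. So $x'$ is a cell. Both $x'\sm6$ and $x\sm6$ are cells extending $x\sm5\sm6$, so $x=x'$, a contradiction. Thus $u\in\oM^Q(R)$. The closed embedding $\oM^Q\subseteq\bY^Q$ is therefore \'etale, and hence open.

Finally, consider the seven points of $\bP^2(\mathbb F_2)$. All their cross-ratios are defined, take the values $(1:0)$, $(0:1)$, $(1:1)$, and satisfy \eqref{eq:five}. Both sides of each relation equal $0$ or $1$, so the same values satisfy \eqref{eq:five} over any field. This is a Fano point of $\bY^{\Delta(3,7)}$. By Theorem~\ref{thm:main}, its restriction to every proper face comes from a stable arrangement.
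\end{proof}

\section{Equations of the Gerritzen--Piwek variety $\oB_n$}\label{sec:GP}

The construction below is modeled on the classical closure conditions for three pencils of lines.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Let $G$ be the hexagonal lattice on an $N\times N$ torus, with $N>2k$. It is a connected bipartite cubic graph, and its edges are colored by their directions $i\in\bZ/3$. It is covered by $N$ disjoint zigzag cycles in each direction, and cycles in different directions meet. So for any set $S$ of at most $k$ vertices, $G-S$ has a component with more than half of all the vertices. We call it the big component.

We take as our $n$ points the three coordinate points of $\bP^2$ and a point $(y_{v1}:y_{v2}:y_{v3})$ for each vertex $v$. For an edge $\varepsilon$ of color $i$, with black end $v$ and white end $v'$, the monomial
\[
z_\varepsilon=\frac{y_{v,i+1}\,y_{v',i+2}}{y_{v,i+2}\,y_{v',i+1}}
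\]
is a cross-ratio of the projection from the $i$-th coordinate point. On $\mathbf B_n$ we have
\begin{equation}\label{eq:product}
\prod_\varepsilon z_\varepsilon=1.
\end{equation}

Let $L$ be the group of Laurent monomials in the $y_{vi}$, and let $L_0$ be the subgroup generated by the $z_\varepsilon$. The exponents of $y_{v1},y_{v2},y_{v3}$ in $z^\lambda=\prod z_\varepsilon^{\lambda_\varepsilon}$ are the differences of the values of $\lambda$ on the three edges at $v$. Since $G$ is connected, it follows that $L/L_0$ is torsion-free.

For $|S|\leq k$, let $L_0(S)\subseteq L_0$ consist of the monomials involving only vertices in $S$. Each of them equals $z^\lambda$ for a unique $\lambda$ that vanishes on the edges meeting the big component of $G-S$. This $\lambda$ does not change when $S$ is enlarged. Choose general scalars $\rho_\varepsilon\in\Bbbk^*$. Setting $\chi(z^\lambda)=\rho^\lambda$ defines compatible characters of the groups $L_0(S)$.

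Write each cross-ratio as a quotient of two products of determinants. These are polynomials in the $y_{vi}$, for $v$ in a set $S$ of at most five vertices. Choose a homomorphism $\omega\colon L\to\bZ$ that vanishes on $L_0$, but on no other quotient of two monomials occurring in these polynomials. The part of lowest $\omega$-weight of each polynomial is a monomial times a nonzero element of $\Bbbk[L_0(S)]$. As $\rho$ is general, this element does not vanish at $\chi$.

We define a point $u\in\prod_{\mathcal F}\bP^1$ as follows. A cross-ratio gets the value $0$ or $\infty$ if its numerator has larger or smaller lowest weight than its denominator. If the weights are equal, then the quotient of the lowest parts is a rational function of monomials in $L_0(S)$, and we evaluate it at $\chi$.

Given $S$ with $|S|=k$, extend $\chi$ from $L_0(S)$ to a character $\gamma\colon L\to\Bbbk^*$. The three coordinate points and the points with coordinates $y_{vi}=\gamma(y_{vi})\,t^{\omega(y_{vi})}$, for $v\in S$, are in general position over $\Bbbk((t))$. The limits of their cross-ratios at $t=0$ are the values of $u$. So every restriction of $u$ to $k$ indices lies in $\oB_k$.

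In rank $3$, each relation of Theorem~\ref{thm:main} involves at most seven indices. Hence $u\in\oM(3,n)$. But $z_\varepsilon(u)=\rho_\varepsilon$ and $\prod\rho_\varepsilon\neq1$. So $u\notin\oB_n$ by \eqref{eq:product}.
\end{proof}

\end{document}
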